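\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{On the free quadratic regression problem\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square-integrable free random variables with linear regression and quadratic conditional variance given their sum are known to have free Meixner laws. We show that a free summand always has a finite conditional variance given the sum, and we solve the regression problem with no moment assumption. The additional solutions are exactly the Cauchy law and a one-parameter family containing the free $1/2$-stable law. We then study the problem without the regression hypothesis. For three or more summands with proportional quadratic conditional variances, the regressions are linear if and only if the Cauchy transform of the sum has no real zero outside the spectrum. Examples show that this fails for two summands, and that constant conditional variances alone never characterize the semicircle law.
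\end{abstract}

\section{Introduction}

Laha and Lukacs \cite{LL} proved that a quadratic regression property of independent square-integrable random variables singles out the laws of Meixner \cite{Meixner}. The free counterparts of these laws were found by Anshelevich \cite{Ansh} and by Saitoh and Yoshida \cite{SY}. Bo\.zejko and Bryc \cite[Theorem 3.2]{BB} showed that bounded free variables $X,Y$ have free Meixner type laws whenever $\tau(X|X+Y)$ is linear and $\Var(X|X+Y)$ is quadratic in $X+Y$, and they asked whether boundedness could be replaced by square integrability. Ejsmont \cite{Ejs} proved the converse implication. Ejsmont, Franz and Szpojankowski \cite[Theorem 3.1]{EFS} answered the question by means of Biane's subordination theorem \cite{Biane}. Finite variance appears to be the weakest assumption under which the characterization was known.

In this note we remove the moment assumption. Freeness by itself makes the conditional variance finite (Proposition \ref{P:finite}), so the problem is meaningful for arbitrary self-adjoint affiliated operators. Theorem \ref{T1} lists all its solutions, and these include laws that are not of free Meixner type. As applications we obtain moment-free versions of the results of \cite{BB} on free L\'evy processes and on the semicircle law.

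One would like to remove the hypothesis of linear regression too, and to characterize the same laws by the conditional variance alone. Proposition \ref{P:ex} shows that this is impossible. However, Theorem \ref{T2} shows that for three or more summands with proportional conditional variances, the only obstruction is a zero of the Cauchy transform in a gap of the spectrum.

Our method develops that of \cite{EFS}, where the regression conditions are tested against resolvents. We describe conditional laws by the overlap measure, which Fevrier, Nica and Szpojankowski \cite{FNS} used to compute $\tau(f(X)|X+Y)$ for bounded free variables.

The additional laws have been met before in other problems. One of them is the free $1/2$-stable law, see \cite{BV93} and Biane's appendix to \cite{BP}. Up to affine maps, the family containing it consists of the laws with cubic pseudo-variance functions studied by Bryc and Hassairi \cite{BH}.

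\section{Free Meixner laws and two heavy-tailed families}

\subsection{Subordination}

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. By a random variable we mean a self-adjoint operator $X$ affiliated with $\mathcal A$. It is non-degenerate if its law $\mu_X$ is not a point mass. On the upper half-plane $\Cp$ put
\[
G_X(z)=\int\frac{\mu_X(dx)}{z-x},\qquad F_X=1/G_X,\qquad H_X(z)=F_X(z)-z .
\]
We use the following facts from \cite{BV93}. If $X$ is non-degenerate, then $H_X$ maps $\Cp$ into $\Cp$. We have $F_X(z)/z\to1$ as $z\to\infty$ non-tangentially, and $F_X$ is invertible on a truncated cone around the imaginary axis. The Voiculescu transform $\varphi_X(w)=F_X^{-1}(w)-w$ is $o(|w|)$ there and has non-positive imaginary part. It determines $\mu_X$ and is additive over free summands. With the convention $\varphi_X(\bar w)=\overline{\varphi_X(w)}$,
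\begin{equation}\label{affine}
\varphi_{cX+t}(w)=c\,\varphi_X(w/c)+t\qquad(c,t\in\R,\ c\ne0).
\end{equation}
Every analytic map of $\Cp$ into the lower half-plane which is $o(y)$ at $iy$ is the Voiculescu transform of a $\boxplus$-infinitely divisible law.

Let $X_1,\dots,X_n$, $n\geq2$, be free and non-degenerate, and let $S=X_1+\dots+X_n$. The symbols $\mu,G,F,\varphi$ without subscripts always refer to $S$. By Belinschi \cite[Theorem 4.1]{Bel},
\begin{equation}\label{ac}
\text{the absolutely continuous part of $\mu$ is not zero.}
\end{equation}
By Biane \cite[Theorem 3.1]{Biane}, there are analytic maps $\omega_j:\Cp\to\Cp$ with $\omega_j(iy)/(iy)\to1$ such that
\begin{equation}\label{sub}
\tau\big((z-S)^{-1}\,\big|\,X_j\big)=(\omega_j(z)-X_j)^{-1}.
\end{equation}
In particular $G=G_{X_j}\circ\omega_j$. We work with the functions
\[
h_j=F-\omega_j=H_{X_j}\circ\omega_j:\Cp\to\Cp .
\]
For $z=iy$ with $y$ large we have $\omega_j(z)=F_{X_j}^{-1}(F(z))$, so that
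\begin{equation}\label{hphi}
h_j(z)=-\varphi_{X_j}(F(z)),\qquad F(z)-z=-\varphi(F(z)).
\end{equation}
Additivity and analytic continuation now give
\begin{equation}\label{sum}
h_1(z)+\dots+h_n(z)=F(z)-z,\qquad z\in\Cp .
\end{equation}

For a signed measure $\sigma$ with $\int(1+s^2)^{-1}\,d|\sigma|<\infty$ we write
\[
P[\sigma](z)=\int\frac{\im z}{|z-s|^2}\,\sigma(ds)=-\int\im\frac1{z-s}\,\sigma(ds).
\]
This Poisson integral determines $\sigma$. As $y\downarrow0$, the function $P[\sigma](s+iy)/\pi$ converges Lebesgue almost everywhere to the density of the absolutely continuous part of $\sigma$. If $\sigma\geq0$, it tends to $+\infty$ almost everywhere with respect to the singular part.

\subsection{The three families}

The standardized free Meixner law $\mu_{a,b}$, where $a\in\R$ and $b\geq-1$, is the law whose Voiculescu transform $\psi$ satisfies
\begin{equation}\label{meixner}
w\psi(w)=1+a\psi(w)+b\psi(w)^2,\qquad \lim_{y\to\infty}\psi(iy)=0 ,
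\end{equation}
see \cite[Section 2.2]{BB}. It has compact support, and $\mu_{0,0}$ is the semicircle law.

No law satisfies \eqref{meixner} with $b<-1$. Indeed, the solution of \eqref{meixner} is analytic at infinity with real coefficients. A variable $U$ with this transform is therefore bounded, and its first four free cumulants are $0,1,a,a^2+b$. Hence $1+b=\tau\big((U^2-aU-1)^2\big)\geq0$.

The standard Cauchy law has density $1/(\pi(1+s^2))$ and Voiculescu transform $-i$.

For $\theta\in\R$, let $\eta_\theta$ be the $\boxplus$-infinitely divisible law with Voiculescu transform $\sqrt{\theta-w}$ (principal branch). Solving $z=w+\sqrt{\theta-w}$ shows that its reciprocal Cauchy transform is $z-\frac12-\sqrt{\theta+\frac14-z}$. By Stieltjes inversion, $\eta_\theta$ has the density
\[
\frac{\sqrt{s-\theta-1/4}}{\pi(s^2-\theta)},\qquad s>\theta+\tfrac14,
\]
together with an atom of mass $1-1/(2\sqrt\theta)$ at $\sqrt\theta$ when $\theta>1/4$. The law $\eta_0$ is free $1/2$-stable.

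Multiplying the transform by $\alpha>0$ acts on these families as follows, by \eqref{affine}. Suppose $\varphi_U=\alpha\psi$.
\begin{equation}\label{powers}
\begin{array}{l}
\text{If $\psi$ solves \eqref{meixner}, then $\varphi_{U/\sqrt\alpha}$ solves \eqref{meixner} with parameters $a/\sqrt\alpha,\ b/\alpha$.}\\
\text{If $\psi=-i$, then $U/\alpha$ is standard Cauchy.}\\
\text{If $\psi(w)=\sqrt{\theta-w}$, then $U/\alpha^2$ has the law $\eta_{\theta/\alpha^2}$.}
\end{array}
\end{equation}
Each of these implications can be reversed.

\section{Conditional moments without integrability}

For any two random variables $X,S$ there is a probability measure $\rho=\rho_{X,S}$ on $\R^2$ such that $\int f(x)g(s)\,d\rho=\tau(f(X)g(S))$ for bounded Borel $f,g$. This is the overlap measure of \cite{FNS}. It is the joint spectral measure, at the vector $1\in L^2(\mathcal A,\tau)$, of left multiplication by $X$ and right multiplication by $S$. Write $\rho(dx,ds)=k(s,dx)\mu_S(ds)$. Then $\tau(f(X)|S)=\int f(x)k(S,dx)$ for bounded $f$, so $k$ is the conditional law of $X$ given $S$.

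When $k(s,\cdot)$ has a finite second moment for $\mu_S$-almost every $s$, we denote its mean by $m(s)$ and its variance by $v(s)$, and we set
\[
\tau(X|S)=m(S),\qquad \Var(X|S)=v(S).
\]
For $X\in L^2(\mathcal A,\tau)$ these are the usual conditional moments. By monotone convergence we also have, for all $X$ and bounded Borel $g$,
\begin{equation}\label{L2}
\|Xg(S)\|_2^2=\int x^2|g(s)|^2\,d\rho\in[0,\infty].
\end{equation}

For a free summand these conditional moments always exist.

\begin{proposition}\label{P:finite}
Let $X,Y$ be free and non-degenerate, and let $S=X+Y$. Then
\[
\|X(S-i)^{-1}\|_2^2=\int\frac{x^2}{1+s^2}\,d\rho<\infty .
\]
In particular $\tau(X|S)$ and $\Var(X|S)$ are defined. If $\omega,h$ are the functions attached to $X$ in Section 2.1, then for $z\in\Cp$,
\begin{align}
\int\frac{m(s)}{z-s}\,\mu(ds)&=-h(z)G(z),\label{first}\\
P[(m^2+v)\mu](z)&=\im\big(\omega(z)-\omega(z)^2G(z)\big).\label{second}
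\end{align}
\end{proposition}

\begin{proof}
For bounded Borel $f$, formula \eqref{sub} gives
\begin{equation}\label{test}
\int\frac{f(x)}{z-s}\,d\rho=\int\frac{f(x)}{\omega(z)-x}\,\mu_X(dx).
\end{equation}
Take imaginary parts. By monotone convergence, for every Borel $f\geq0$,
\begin{equation}\label{testim}
\int\frac{f(x)\im z}{|z-s|^2}\,d\rho=\int\frac{f(x)\im\omega(z)}{|\omega(z)-x|^2}\,\mu_X(dx).
\end{equation}
For $f(x)=x^2$ the integrand on the right is bounded, which proves the first claim. That integrand equals $\im\big(\omega-\omega^2/(\omega-x)\big)$, and \eqref{second} follows.

By the Cauchy--Schwarz inequality, $x/(z-s)$ is $\rho$-integrable. So \eqref{test} extends to $f(x)=x$ by dominated convergence, and its right side is then $\omega G-1=-hG$.
\end{proof}

We can now state the main result. The conditions in it are not affected by replacing $(X,Y)$ with $(cX+x_0,cY+y_0)$, where $c\neq0$ and $x_0,y_0$ are real. We call this an affine change.

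\begin{theorem}\label{T1}
Let $X,Y$ be free non-degenerate random variables, with no assumption on their moments, and let $S=X+Y$. Then $\tau(X|S)$ is a polynomial in $S$ of degree at most one and $\Var(X|S)$ is a polynomial in $S$ of degree at most two if and only if, after an affine change, one of the following holds for some $\alpha,\beta>0$ with $\alpha+\beta=1$.
\begin{enumerate}
\item[(i)] $X/\sqrt\alpha$ and $Y/\sqrt\beta$ have the laws $\mu_{a/\sqrt\alpha,\,b/\alpha}$ and $\mu_{a/\sqrt\beta,\,b/\beta}$, where $a\in\R$ and $b\geq-\min\{\alpha,\beta\}$.
\item[(ii)] $X/\alpha$ and $Y/\beta$ have the standard Cauchy law.
\item[(iii)] $X/\alpha^2$ and $Y/\beta^2$ have the laws $\eta_{\theta/\alpha^2}$ and $\eta_{\theta/\beta^2}$, where $\theta\in\R$.
\end{enumerate}
In these cases $S$ has, respectively, the law $\mu_{a,b}$, the standard Cauchy law, and the law $\eta_\theta$. Moreover $\tau(X|S)=\alpha S$ and $\Var(X|S)=\alpha\beta\,q(S)$, where $q(s)$ is, respectively,
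\[
\frac{1+as+bs^2}{1+b},\qquad 1+s^2,\qquad s^2-\theta .
\]
\end{theorem}

Case (i) is the one found in \cite{BB,Ejs,EFS}.

Next we omit the assumption on the regression. The natural hypothesis for $n$ summands is that their conditional variances are multiples of one function, since by Lemma \ref{L:lin} below this is necessary for all the regressions to be linear. For $n=2$ it is automatic when the variables are square-integrable, as $\Var(X|S)=\Var(Y|S)$.

\begin{theorem}\label{T2}
Let $X_1,\dots,X_n$ be free non-degenerate random variables with sum $S$, where $n\geq3$. Suppose that
\begin{equation}\label{prop}
\Var(X_j|S)=c_j\,q(S),\qquad j=1,\dots,n,
\end{equation}
for some real constants $c_j$ and a locally bounded Borel function $q:\R\to\R$. Then all the regressions $\tau(X_j|S)$ are polynomials in $S$ of degree at most one if and only if $G$ has no zero in $\R\setminus\supp\mu$.
\end{theorem}

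The condition on $G$ holds whenever the spectrum of $S$ is an interval. If in addition $q$ is a polynomial of degree at most two, then every pair $(X_j,S-X_j)$ appears in Theorem \ref{T1}. In particular, three or more free variables with constant conditional variances, whose sum has connected spectrum, are semicircular.

The following examples show the limits of both theorems.

\begin{proposition}\label{P:ex}
For every $n\geq2$ there are bounded free non-degenerate $X_1,\dots,X_n$ with either of the following sets of properties.
\begin{enumerate}
\item[(i)] The sum $S$ is semicircular and every $\Var(X_j|S)$ is a polynomial of degree at most two, but $\tau(X_1|S)=S/n+\varepsilon(S^2-1)$ with $\varepsilon\neq0$. For $n=2$ both conditional variances equal $\frac14-\varepsilon^2S^2$.
\item[(ii)] Every $\Var(X_j|S)$ is constant, but $X_1$ is not semicircular, and $\tau(X_2|S)$ is a non-zero multiple of $S-21S^{-1}$.
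\end{enumerate}
\end{proposition}

Thus linear regression cannot be omitted from Theorem \ref{T1}. By (i), Theorem \ref{T2} fails for $n=2$, and \eqref{prop} cannot be replaced by the assumption that each conditional variance is quadratic. By (ii), the zeros of $G$ do occur.

The proofs of these three statements are in Sections \ref{S:T1}--\ref{S:ex}. Here we give some applications, for which we need a description of linear regression.

\begin{lemma}\label{L:lin}
In the setting of Proposition \ref{P:finite}, the following are equivalent for real $\alpha,\alpha_0$:
\[
\text{\rm(a)}\ \ \tau(X|S)=\alpha S+\alpha_0;\qquad
\text{\rm(b)}\ \ h(z)=\alpha(F(z)-z)-\alpha_0;\qquad
\text{\rm(c)}\ \ \varphi_X=\alpha\varphi+\alpha_0 .
\]
If they hold, then $0<\alpha<1$ and, with $\beta=1-\alpha$,
\begin{equation}\label{var}
P[v\mu](z)=\alpha\beta\,\im(F(z)-z).
\end{equation}
\end{lemma}

\begin{proof}
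The Cauchy transform of $(\alpha s+\alpha_0)\mu(ds)$ is $(\alpha z+\alpha_0)G-\alpha$. Comparing with \eqref{first} shows that (a) and (b) are equivalent. By \eqref{hphi}, so are (b) and (c). Both $h$ and $F-z-h$ map into $\Cp$ by \eqref{sum}, and hence $0<\alpha<1$.

For \eqref{var} we may assume $\alpha_0=0$, by passing to $(X-\alpha_0,Y+\alpha_0)$. Then $\omega=\alpha z+\beta F$, so
\[
\omega-\omega^2G=\alpha\beta F+\alpha(1-2\beta)z-\alpha^2z^2G .
\]
Subtract $P[m^2\mu]=\alpha^2\im(z-z^2G)$ from \eqref{second}, and use $1-2\beta-\alpha=-\beta$.
\end{proof}

A free L\'evy process is a family $(X_t)_{t\geq0}$ with $X_0=0$ and free stationary increments, such that $X_t\to0$ in law as $t\to0$. Its laws satisfy $\varphi_{X_t}=t\varphi_{X_1}$. The next statement extends the description of such processes in \cite[Section 3]{BB}.

\begin{corollary}
Let $(X_t)$ be a free L\'evy process with non-degenerate $X_1$. Then $\tau(X_t|X_u)=(t/u)X_u$ for $0<t<u$, and the following are equivalent.
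\begin{enumerate}
\item[(a)] $\Var(X_t|X_u)$ is a polynomial of degree at most two for one pair $0<t<u$.
\item[(b)] The same holds for all such pairs.
\item[(c)] Up to an affine map, the law of $X_1$ is $\mu_{a,b}$ with $b\geq0$, the Cauchy law, or $\eta_\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
The regression is given by Lemma \ref{L:lin}. Under (a), Theorem \ref{T1} places the law of $X_u$ in one of the three families, and \eqref{powers} does the same for every $X_s$, $s>0$. In the free Meixner case we need $b/\alpha\geq-1$ for all $\alpha>0$, so $b\geq0$. This gives (c). Conversely, (c) and \eqref{powers} show that each pair $(X_t,X_u-X_t)$ appears in Theorem \ref{T1}, with $\alpha=t/u$. This gives (b).
\end{proof}

For bounded variables the two parts of the next corollary are due to Nica \cite{Nica} and to Hiwatashi, Nagisa and Yoshida \cite{HNY}. More general linear and quadratic forms are treated under moment conditions in \cite{CGL}.

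\begin{corollary}
The following statements hold with no moment assumption.
\begin{enumerate}
\item[(i)] If $X,Y$ are free and non-degenerate, and $X+Y$, $X-Y$ are free, then $X$ and $Y$ are semicircular with the same variance.
\item[(ii)] Let $X_1,\dots,X_n$, $n\geq2$, be free, non-degenerate and identically distributed, with sum $S$. If $V=\frac1n\sum_j(X_j-S/n)^2$ is free from $S$, then $X_1$ is semicircular.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be a bounded Borel set with $\mu(B)>0$, and let $p=1_B(S)$. Recall that the overlap measure of two free variables is the product of their laws.

(i) Put $D=X-Y$. Proposition \ref{P:finite} gives $Dp=2Xp-Sp\in L^2$. By \eqref{L2}, $\|Dp\|_2^2=\tau(D^2)\mu(B)$, so $D\in L^2$. Replacing $Y$ by $-Y$ shows that $S\in L^2$. Since $X=(S+D)/2$, freeness gives $\tau(X|S)=(S+\tau(D))/2$ and $\Var(X|S)=\Var(D)/4$. In Theorem \ref{T1} this forces case (i) with $\alpha=1/2$ and $a=b=0$.

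(ii) By Lemma \ref{L:lin}, $\tau(X_j|S)=S/n$, and the conditional variance $v(S)$ of $X_j$ does not depend on $j$. Hence
\[
\tau(V)\mu(B)=\|V^{1/2}p\|_2^2=\frac1n\sum_j\|(X_j-S/n)p\|_2^2=\int_Bv\,d\mu<\infty .
\]
Since $B$ is arbitrary, $v$ is constant. Apply Theorem \ref{T1} to $(X_1,S-X_1)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

Suppose first that the regression is linear. By Lemma \ref{L:lin}, after an affine change we have
\begin{equation}\label{split}
\varphi_X=\alpha\varphi,\qquad\varphi_Y=\beta\varphi,\qquad \alpha,\beta>0,\quad\alpha+\beta=1 .
\end{equation}
The condition on the variance then becomes an algebraic equation for $\varphi$.

\begin{lemma}\label{L:quad}
Assume \eqref{split}, and let $q(s)=q_0+q_1s+q_2s^2$ be a real polynomial. Then $\Var(X|S)=\alpha\beta\,q(S)$ if and only if there is $d\in\R$ such that
\begin{equation}\label{alg}
q(\varphi(w))=w\big((1-q_2)\varphi(w)+d\big).
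\end{equation}
\end{lemma}

\begin{proof}
Since $(q(z)-q(s))/(z-s)=q_2(z+s)+q_1$, we have $P[q\mu]=\im(q_2z-q(z)G(z))$. By \eqref{var}, the equality $v\mu=\alpha\beta q\mu$ holds if and only if
\[
F(z)+q(z)G(z)=(1+q_2)z+e
\]
for some real $e$. Multiply by $w=F(z)$ and substitute $z=w+\varphi(w)$. As
\[
q(w+\varphi)=q(\varphi)+(2q_2\varphi+q_1)w+q_2w^2,
\]
the terms in $w^2$ cancel, and we get \eqref{alg} with $d=e-q_1$. By analytic continuation these steps are reversible.
\end{proof}

Assume now that $\Var(X|S)=\alpha\beta q(S)$. The affine change $(X,Y)\mapsto(cX+\alpha t,cY+\beta t)$ preserves \eqref{split}. By \eqref{affine}, it acts on the data in \eqref{alg} by
\[
q(s)\mapsto c^2q\big((s-t)/c\big),\qquad d\mapsto cd-(1-q_2)t .
\]
In particular it does not change $q_2$. We distinguish two cases.

\medskip\noindent\emph{The case $q_2\neq1$.} Choose $t$ so that $d=0$. Then \eqref{alg} reads
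\[
\varphi(w)\big((1-q_2)w-q_1-q_2\varphi(w)\big)=q_0 .
\]
Since $\varphi(iy)=o(y)$, we get $iy\,\varphi(iy)\to q_0/(1-q_2)$. This limit is non-negative, because $\im\varphi\leq0$. It is not zero, since $q_0=0$ would give $\varphi\equiv0$, contradicting \eqref{ac}. So we may choose $c$ such that $q_0=1-q_2$.

Now $\varphi$ satisfies \eqref{meixner} with $a=q_1/(1-q_2)$ and $b=q_2/(1-q_2)$, and $q(s)=(1+as+bs^2)/(1+b)$. By \eqref{powers}, the transforms of $X/\sqrt\alpha$ and $Y/\sqrt\beta$ satisfy \eqref{meixner} with parameters $(a/\sqrt\alpha,b/\alpha)$ and $(a/\sqrt\beta,b/\beta)$. Consequently $b/\alpha\geq-1$ and $b/\beta\geq-1$, and we are in case (i).

\medskip\noindent\emph{The case $q_2=1$.} Choose $t$ so that $q(s)=s^2-\theta$. Then \eqref{alg} reads
\[
\varphi(w)^2=\theta+dw .
\]
If $d=0$, then $\varphi$ is constant. It is not real, by \eqref{ac}, so after a dilation $\varphi=-i$ and $\theta=-1$. By \eqref{powers} we are in case (ii).

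If $d\ne0$, the change with $c=-1/d$ reduces the equation to $\varphi(w)^2=\theta-w$, with a new value of $\theta$. The condition $\im\varphi\leq0$ selects the principal square root. By \eqref{powers} we are in case (iii).

\medskip
Conversely, assume (i), (ii) or (iii). By \eqref{powers} and additivity, \eqref{split} holds, and $\varphi$ is the transform of $\mu_{a,b}$, of the Cauchy law, or of $\eta_\theta$. Lemma \ref{L:lin} gives $\tau(X|S)=\alpha S$. Equation \eqref{alg} holds for the polynomial $q$ in the theorem, with $d=0$, $d=0$ and $d=-1$ respectively. Lemma \ref{L:quad} then gives $\Var(X|S)=\alpha\beta q(S)$. \qed

\section{Proof of Theorem \ref{T2}}\label{S:T2}

We begin with a formula for the conditional moments which holds for all $n\geq2$. The functions $h_j$, $\omega_j$, $F$ and $G$ have finite vertical limits at almost every $s\in\R$, and we denote the limits by the same letters. Let $E$ be the set of such $s$ with $\im F(s)>0$. The absolutely continuous part of $\mu$ has density $\im F/(\pi|F|^2)$, so it is equivalent to Lebesgue measure on $E$. By \eqref{ac}, $E$ has positive measure. For $s\in E$ put
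\[
\lambda_j(s)=\frac{\im h_j(s)}{\im F(s)} .
\]
Let $m_j,v_j$ be the conditional mean and variance of $X_j$. For bounded variables, the formula for $m_j$ below is a form of \cite[Proposition 1.3]{FNS}.

\begin{lemma}\label{L:point}
On $E$ the numbers $\lambda_j$ are positive and add up to one. Almost everywhere on $E$,
\begin{equation}\label{point}
m_j=\lambda_j\re F-\re h_j,\qquad v_j=\lambda_j(1-\lambda_j)|F|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\lambda_j\geq0$, and $\sum\lambda_j=1$ by \eqref{sum}. If $\lambda_j(s)<1$, then $\omega_j(s)\in\Cp$. In that case $h_j(s)=H_{X_j}(\omega_j(s))\in\Cp$, so $\lambda_j(s)>0$. Thus no $\lambda_j$ vanishes.

We drop the index $j$. Taking boundary values in \eqref{first} and \eqref{second} gives, almost everywhere on $E$,
\[
m\im G=-\im(hG),\qquad (m^2+v)\im G=\im(\omega^2G-\omega).
\]
The number $u=\lambda F-h$ is real. From $-hG=uG-\lambda$ we get $m=u$. From $\omega=u+(1-\lambda)F$ we get
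\[
\im(\omega^2G-\omega)=u^2\im G-\lambda(1-\lambda)\im F .
\]
Since $\im F=-|F|^2\im G$, the formula for $v$ follows.
\end{proof}

From now on $n\geq3$. The next lemma is false for $n=2$.

\begin{lemma}\label{L:simplex}
Let $\lambda,\lambda'$ be probability vectors in $\R^n$ with positive entries. If $\lambda_j'(1-\lambda_j')=t\lambda_j(1-\lambda_j)$ for some $t>0$ and all $j$, then $\lambda=\lambda'$.
\end{lemma}

\begin{proof}
By symmetry we may assume $t\geq1$. For $i\neq j$,
\[
\lambda_i(1-\lambda_i)-\lambda_j(1-\lambda_j)=(\lambda_i-\lambda_j)(1-\lambda_i-\lambda_j),
\]
and the last factor is positive. So $\lambda$ and $\lambda'$ are ordered in the same way, and we may assume that the first entry is the largest in both. For $j\geq2$ we then have $\lambda_j,\lambda_j'<1/2$, and hence $\delta_j=\lambda_j'-\lambda_j\geq0$.

Suppose that $\delta=\sum_{j\geq2}\delta_j=\lambda_1-\lambda_1'$ is positive. For $j\geq2$ we have $1-\lambda_j'>\lambda_1'$, so
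\[
\lambda_j'=t\lambda_j\Big(1+\frac{\delta_j}{1-\lambda_j'}\Big)<t\lambda_j\Big(1+\frac{\delta}{\lambda_1'}\Big)=t\lambda_j\frac{\lambda_1}{\lambda_1'} .
\]
Summing over $j\geq2$ gives $\lambda_1'(1-\lambda_1')<t\lambda_1(1-\lambda_1)$, a contradiction. Hence all $\delta_j$ vanish.
\end{proof}

The following is a special case of the continuity of Denjoy--Wolff points, which is due to Heins and was applied to subordination by Belinschi, Bercovici and Ho \cite{BBH}. We include a short proof.

\begin{lemma}\label{L:osc}
Let $x\in\R$. If $\omega_i(z_k')\to\infty$ for one sequence $z_k'\to x$ in $\Cp$, then $\omega_i(z)\to\infty$ as $z\to x$ in $\Cp$.
\end{lemma}

\begin{proof}
Put $Y=S-X_i$. For $z\in\Cp\cup\R$ consider the self-map of $\Cp$ given by
\[
T_z(w)=z+H_Y\big(z+H_{X_i}(w)\big).
\]
It depends continuously on $z$. By \eqref{sum} for the pair $(X_i,Y)$, the point $\omega_i(z)$ is fixed by $T_z$ when $z\in\Cp$. The Schwarz--Pick lemma gives
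\begin{equation}\label{pick}
\frac{|T_z(w)-\omega_i(z)|^2}{\im T_z(w)}\leq\frac{|w-\omega_i(z)|^2}{\im w},\qquad z,w\in\Cp .
\end{equation}
Dividing by $|\omega_i(z)|^2$ and passing to the limit along $z_k'$, we get $\im T_x(w)\geq\im w$ for all $w\in\Cp$.

If the lemma fails, then $\omega_i(z_k)\to p\in\Cp\cup\R$ for some sequence $z_k\to x$. Take $w=p+it$ with $t>0$. The limit of \eqref{pick} along $z_k$ puts $T_x(w)$ in the disc
\[
\{u:\ |u-p|^2\leq(t^2/\im w)\im u\},
\]
whose highest point is $w$. Hence $T_x(w)=w$ for all such $w$, and $T_x$ is the identity.

By the equality case of the Schwarz--Pick lemma, $H_Y$ is then an automorphism of $\Cp$. So $G_Y$ is a real rational function, and $\mu_Y$ has no absolutely continuous part. But $Y$ is a sum of $n-1\geq2$ free non-degenerate variables, which contradicts \eqref{ac}.
\end{proof}

\begin{lemma}\label{L:pole}
If $x\in\R$ and $\im h_j(x+iy)\to\infty$ as $y\downarrow0$ for some $j$, then $F(z)\to\infty$ as $z\to x$ in $\Cp$.
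\end{lemma}

\begin{proof}
For $i\ne j$, formula \eqref{sum} gives $\im\omega_i\geq\im h_j$. By Lemma \ref{L:osc}, $\omega_i(z)\to\infty$ as $z\to x$ for every $i\neq j$. It therefore suffices to bound one of these $\omega_i(z)$ in terms of $F(z)$.

Choose $R$ such that $\mu_{X_i}(|t|>R)\leq1/8$ for all $i$, and fix $z\in\Cp$. There are at least two indices different from $j$, so for one of them $\im h_i(z)\leq\frac12\im F(z)$. For this index $\im\omega_i\geq\frac12\im F$, and
\[
\int\frac{\mu_{X_i}(dt)}{|\omega_i-t|^2}=\frac{-\im G}{\im\omega_i}=\frac{|G|^2\im F}{\im\omega_i}\leq2|G|^2 .
\]
By the Cauchy--Schwarz inequality, the set $\{|t|>R\}$ contributes at most $|G|/2$ in modulus to the integral $G=\int(\omega_i-t)^{-1}\mu_{X_i}(dt)$. If $|\omega_i|>R$, the remaining part is at most $1/(|\omega_i|-R)$. Hence $|\omega_i(z)|\leq R+2|F(z)|$, and the lemma follows.
\end{proof}

We now prove the theorem. Assume \eqref{prop}, and assume that $G$ has no zero in $\R\setminus\supp\mu$. By Lemma \ref{L:point},
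\[
0<\lambda_j(1-\lambda_j)|F|^2=c_jq\qquad\text{almost everywhere on }E .
\]
Lemma \ref{L:simplex} shows that $(\lambda_1,\dots,\lambda_n)$ is equal to a constant vector $(\alpha_1,\dots,\alpha_n)$ almost everywhere on $E$. It follows that
\begin{equation}\label{bounded}
|F|^2=\frac{c_1q}{\alpha_1(1-\alpha_1)}\qquad\text{almost everywhere on }E .
\end{equation}

Since $h_j(iy)=o(y)$, the Nevanlinna representation gives $\im h_j=P[\nu_j]$ for a positive measure $\nu_j$. The absolutely continuous part of $\nu_j$ has density $\im h_j(s)/\pi=\alpha_j\im F(s)/\pi$. This equality also holds almost everywhere off $E$, where both sides vanish.

Suppose that some $\nu_j$ has a non-zero singular part. Then $\im h_j(x+iy)\to\infty$ for some $x\in\R$, and Lemma \ref{L:pole} gives $G(z)\to0$ as $z\to x$. Thus $\mu$ is absolutely continuous on a small interval $I$ around $x$. Shrinking $I$, we can make $|F|$ as large as we wish on $E\cap I$. As $q$ is locally bounded, \eqref{bounded} forces $E\cap I$ to be a null set. So $\mu(I)=0$ and $G(x)=0$, contrary to our assumption.

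Hence all $\nu_j$ are absolutely continuous, and $\nu_j=\alpha_j(\nu_1+\dots+\nu_n)$. By \eqref{sum}, $h_j-\alpha_j(F-z)$ has zero imaginary part, so it is a real constant. By Lemma \ref{L:lin}, all the regressions are linear.

Conversely, suppose that $\tau(X_1|S)=\alpha S+\alpha_0$ and that $G(x)=0$ for some $x\in\R\setminus\supp\mu$. Since $G'(x)<0$, we have $F(x+iy)\sim ir/y$ as $y\downarrow0$, with $r>0$. By Lemma \ref{L:lin}, $\omega_1=(1-\alpha)F+\alpha z+\alpha_0$ with $0<\alpha<1$. So $\omega_1(x+iy)\to\infty$ non-tangentially, and $F/\omega_1\to1/(1-\alpha)$. On the other hand, $F/\omega_1=F_{X_1}(\omega_1)/\omega_1\to1$. This contradiction completes the proof. \qed

\section{Proof of Proposition \ref{P:ex}}\label{S:ex}

Both examples come from cubic equations.

\begin{lemma}\label{L:cubic}
Let $\Phi(g,w)$ be a real polynomial which is cubic in $g$ with constant leading coefficient. Suppose that its discriminant with respect to $g$ has only real zeros, and that $\Phi(g,w)\neq0$ for $g\in\R$, $w\in\Cp$. Let $g(w)=1/w+O(w^{-2})$ be a root which is analytic at infinity, with real coefficients. Then $g$ extends to the Cauchy transform of a compactly supported probability measure.
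\end{lemma}

\begin{proof}
The three roots are distinct on the simply connected domain $\Cp$, so $g$ continues analytically to $\Cp$. It takes no real value there and $iy\,g(iy)\to1$, so $\im g<0$. These properties characterize Cauchy transforms of probability measures. The support is compact because $g$ is analytic and real on the real axis near infinity.
\end{proof}

\noindent\emph{Example (i).} We use laws of the kind found by Bercovici and Voiculescu \cite{BV95} in their counterexample to the free Cram\'er theorem. For $0<|\kappa|\leq1/40$ let
\[
\Phi(g,w)=\kappa g^3+\tfrac12g^2-wg+1 .
\]
The discriminant is $4\kappa w^3+\frac14w^2-9\kappa w-\frac12-27\kappa^2$. It is negative at $0$ and positive at $\pm2$, so its three zeros are real. If $g$ is a real root, then $w=1/g+g/2+\kappa g^2$ is real. The implicit function theorem, applied to $wg$, gives the required root at infinity. By Lemma \ref{L:cubic}, $1/(2w)+\kappa/w^2$ is the Voiculescu transform of a compactly supported law.

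After a dilation we obtain, for small $\varepsilon\neq0$, bounded free variables with
\[
\varphi_{X_j}(w)=\frac1{nw}+\frac{\varepsilon_j}{w^2},\qquad
\varepsilon_1=\varepsilon,\quad\varepsilon_2=-\varepsilon,\quad\varepsilon_j=0\ \ (j\geq3).
\]
Their sum is standard semicircular, and $h_j=-G/n-\varepsilon_jG^2$ by \eqref{hphi}. At $s=2\cos t$, $0<t<\pi$, we have $G(s)=e^{-it}$ and $F(s)=e^{it}$. Hence $\lambda_j(s)=1/n+\varepsilon_js$. Since $\mu$ is absolutely continuous, \eqref{point} gives
\[
\tau(X_j|S)=\frac Sn+\varepsilon_j(S^2-1),\qquad
\Var(X_j|S)=\Big(\frac1n+\varepsilon_jS\Big)\Big(1-\frac1n-\varepsilon_jS\Big).
\]

\medskip\noindent\emph{Example (ii).} Put $r=21$ and $k=r+\frac14$, and let
\[
\Phi(g,w)=\tfrac3{16}g^3+\tfrac12wg^2+(k-w^2)g+w .
\]
In terms of $u=w^2$, the discriminant is
\[
\Delta(u)=(k-u)^2\big(u-\tfrac34k\big)+\tfrac{27}{16}u(k-u)-\tfrac12u^2-\tfrac{243}{256}u .
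\]
We have $\Delta(0)<0$, $\Delta(\frac34k)=\frac9{256}k(r-20)>0$, $\Delta(k)<0$ and $\Delta(+\infty)=+\infty$. So the cubic $\Delta$ has three positive zeros, and all six zeros in $w$ are real.

For real $g\ne0$, the equation $\Phi=0$ is a real quadratic in $w$ with discriminant $1+(1+4k)g^2+g^4>0$. For $g=0$ it gives $w=0$. The root at infinity exists as before. By Lemma \ref{L:cubic}, there is a bounded $X_1$ with $\Phi(G_{X_1}(w),w)=0$, and this equation excludes a point mass.

Let $X_2,\dots,X_n$ be centered semicircular variables of variance $\sigma^2=1/(4(n-1))$, with $X_1,\dots,X_n$ free. Then $h_j=-\sigma^2G$ for $j\geq2$, and so $\omega_1=z-G/4$ by \eqref{sum}. Expansion gives
\[
0=\Phi(G,z-G/4)=zG^2+(r-z^2)G+z,
\]
that is,
\begin{equation}\label{twoband}
G(z)+\frac1{G(z)}=z-\frac rz .
\end{equation}
The right side maps $\Cp$ into $\Cp$, so $|G|<1$ on $\Cp$, and $\mu$ is absolutely continuous. Taking imaginary parts of the boundary values in \eqref{twoband} gives $|G|=1$ on $E$. Up to a null set, $E$ is the union of two intervals $\{s:|s-r/s|<2\}$.

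It follows that $\lambda_j=\sigma^2$ for $j\geq2$ and $\lambda_1=3/4$ on $E$. By \eqref{point}, all the conditional variances are constant, and
\[
m_2(s)=\sigma^2\re\big(F(s)+G(s)\big)=\sigma^2(s-r/s).
\]
Finally, $S$ is not semicircular, since its spectrum is disconnected. Hence neither is $X_1$. Note that $G(0)=0$, in agreement with Theorem \ref{T2} when $n\geq3$. \qed

\section{Remarks}

\begin{remark}
The laws in cases (ii) and (iii) of Theorem \ref{T1} have no first moment. So the free Meixner conclusion of \cite{BB,EFS} already holds when one of $X,Y$ is integrable. Moments of all orders $p<1$ do not suffice, as the Cauchy law shows.
\end{remark}

\begin{remark}
In Theorem \ref{T1} the coefficient of $S^2$ in $\Var(X|S)$ lies in $[-\alpha\beta,\alpha\beta]$. It equals $\alpha\beta b/(1+b)$ in case (i), and it equals $\alpha\beta$ exactly when the variables are unbounded. In this sense the additional laws correspond to $b=\infty$.
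\end{remark}

\begin{remark}
Proposition \ref{P:finite} has no classical counterpart. If $X,Y$ are independent and each takes the values $2^j$ and $-2^j$ with probability $2^{-j-1}$ apiece, $j\geq1$, then $E(X^2\mid X+Y=0)=\infty$.
\end{remark}

\begin{remark}
We do not classify all the families which satisfy \eqref{prop} with quadratic $q$ and have non-linear regressions. For $n\geq3$ the proof of Theorem \ref{T2} shows that the singular parts of the measures $\nu_j$ consist of atoms at the real zeros of $G$. It would be interesting to know which positions and masses of these atoms are possible.
\end{remark}

\end{document}
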